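\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Geometric Infiniteness via Reduced Points]{A Short Proof of the
Characterizations of Geometrically Infinite Convergence Group Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C.~Yang recently showed that a non-elementary convergence action on a compact
metrizable space is geometrically infinite exactly when it has an escaping
sequence of hyperbolic elements, and exactly when it has uncountably many
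non-conical limit points. That proof rests on Gerasimov's visibility theory and
on Tukia's theorem on cocompactness on pairs. We give a short proof that needs
neither. Our tool is a topological version of the Ford domain: the set of points
at which no group element enlarges the ball of a fixed radius. Two elementary
lemmas about this set lead to both characterizations, and to Yang's criterion,
on arbitrary compacta, for a point to be conical or bounded parabolic.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ act as a convergence group on a compact metrizable space $M$, with limit
set $\Lambda G$. One calls the action \emph{geometrically infinite} when some
limit point is neither conical nor bounded parabolic, and \emph{geometrically
finite} when there is no such point.

This definition goes back to a theorem of Beardon and Maskit \cite{BM74} on
Kleinian groups. In that setting, Bonahon \cite{Bon86} detected geometric
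infiniteness by closed geodesics that leave every compact set, and Bishop
\cite{Bis96} detected it by the number of non-conical limit points. Their
results were carried over to pinched negative curvature by Kapovich and Liu
\cite{KL19, KL20}, and to proper Gromov hyperbolic spaces by C.~Yang and W.~Yang
\cite{YY26}. The case of general convergence actions was settled by C.~Yang
\cite{Yan26}.

To state the results, fix a compatible metric $d$ on $M$. The \emph{orbit
uniform metric} of \cite{Yan26} is the $G$-invariant metric
\begin{equation}\label{eq:du}
d_u(x,y)=\sup_{g\in G}d(gx,gy).
\end{equation}
Hyperbolic elements $f_n$, with fixed points $f_n^\pm$, form an \emph{escaping}
sequence if $d_u(f_n^+,f_n^-)\to0$. We give new proofs of the following
theorems, which are Theorems 1.1--1.3 of \cite{Yan26}.

\begin{theorem}\label{thm:escaping}
A non-elementary convergence action of $G$ on a compact metrizable space is
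geometrically infinite if and only if $G$ contains an escaping sequence of
hyperbolic elements.
\end{theorem}

\begin{theorem}\label{thm:uncountable}
A non-elementary convergence action on a compact metrizable space is
geometrically infinite if and only if it has uncountably many non-conical limit
points.
\end{theorem}

Both depend on a criterion for a single point, which does not require
metrizability. Write $\Theta^2(X)$ for the space of unordered pairs of distinct
points of $X$.

\begin{theorem}\label{thm:point}
For a minimal non-elementary convergence action of $G$ on a compactum $M$, the
following conditions on a point $\xi\in M$ are equivalent:
\begin{itemize}
\item[(1)] $\xi$ is conical or bounded parabolic;
\item[(2)] for some compact $K\subset\Theta^2(M)$, the set $GK$ contains every
pair $\{\xi,\eta\}$ with $\eta\ne\xi$;
\item[(3)] for some compact $K\subset\Theta^2(M)$, the set $GK$ contains
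$\Theta^2(G\xi)$.
\end{itemize}
\end{theorem}

The proofs in \cite{Yan26} have three substantial ingredients.
Theorem~\ref{thm:point} is derived from the theory of entourages, shadows,
betweenness and horospheres, through five results quoted from Gerasimov
\cite{Ger09}. One direction of Theorem~\ref{thm:escaping} quotes Tukia's theorem
\cite{Tuk98} that geometrically finite actions are cocompact on pairs. The other
direction uses two notions of translation length and a count of conjugacy
classes. More recently, Ding and Zalloum \cite{DZ26} have used annulus systems to
realize convergence actions on hyperbolic spaces. A proof along that route would
need their construction as well as the hyperbolic geometry of \cite{YY26}.

We use none of these tools. Call a point $x$ \emph{reduced} if there is no
$g\in G$ with $gB(x,\eps)\supsetneq B(gx,\eps)$. We prove two facts, each
directly from the convergence property. The orbit of a non-conical point
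contains a reduced point, because the ball around it cannot be enlarged forever
(Lemma~\ref{lem:reduce}). The reduced points are covered by finitely many sets of
$d_u$-diameter at most $4\eps$ (Lemma~\ref{lem:finite}). Used at one scale, these
facts replace the visibility theory. Used at the scales $2^{-k}\eps$, they replace
Tukia's theorem. The only results we quote about convergence groups are the basic
facts (F1)--(F4) of Section~\ref{sec:convergence}.

Several ideas below come from earlier work. The definition of a reduced point
imitates the Ford domain \cite{For29}, which consists of the points where no
element of a M\"obius group expands. The closest precedent for our two lemmas is
\cite{Ger09}: reduced points play the part of the points whose horosphere contains
a given entourage. Repeated expansion is a known way to produce conical points;
see \cite[Lemma~3.18]{KLP17}. From \cite{Yan26} we keep the metric $d_u$ and its
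completeness, the passage from a finiteness statement to cocompactness of a
stabilizer, the perfect set argument for uncountability, and the idea of finding a
separated triple along an orbit with small steps. Producing hyperbolic elements as
products of two elements is an idea of \cite{YY26}.

\subsection*{Structure of the paper}
Section~\ref{sec:convergence} fixes the definitions. Section~\ref{sec:reduced}
contains the two lemmas on reduced points and the proof of
Theorem~\ref{thm:point}. Theorem~\ref{thm:uncountable} is proved in
Section~\ref{sec:metric}, and Theorem~\ref{thm:escaping} in
Section~\ref{sec:escaping}.

\section{Convergence Group Actions}\label{sec:convergence}

This section lists the background we need. Let $G$ act by homeomorphisms on a
compactum $M$, that is, on a compact Hausdorff space.

\begin{definition}
Distinct elements $g_n\in G$ form a \emph{convergence sequence}, with
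\emph{repelling point} $a$ and \emph{attracting point} $b$, if $g_n\to b$
uniformly on compact subsets of $M\setminus\{a\}$. We have a \emph{convergence
action} if every infinite subset of $G$ contains a convergence sequence.

The \emph{limit set} $\Lambda H$ of a subgroup $H$ is the closure of the set of
attracting points of convergence sequences in $H$. (For metrizable $M$ this set is
already closed.) The action is \emph{non-elementary} if $\Lambda G$ has more than
two points, and \emph{minimal} if every orbit is dense in $M$. An element is
\emph{hyperbolic} if it has infinite order and exactly two fixed points.
\end{definition}

All actions below are non-elementary convergence actions. The following facts are
standard; see \cite{Tuk94, Bow99}, or the summary in \cite[Section~2]{Gel15}.
\begin{itemize}
\item[(F1)] The inverses of a convergence sequence form a convergence sequence,
with the repelling and attracting points exchanged.
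\item[(F2)] $\Lambda G$ has no isolated points, and $G$ acts on it as a minimal
non-elementary convergence group. If $M$ is metrizable, $G$ is countable.
\item[(F3)] The fixed points of a hyperbolic element $f$ can be labelled so that
$\{f^n\}_{n\ge1}$ is a convergence sequence with repelling point $f^-$ and
attracting point $f^+$.
\item[(F4)] If the repelling and attracting points of a convergence sequence are
different, then all but finitely many of its terms are hyperbolic.
\end{itemize}

\begin{definition}
A point $\xi$ is \emph{conical} if it is the repelling point of a convergence
sequence $\{g_n\}$ for which $g_n\xi$ has a limit other than the attracting point.
It is \emph{bounded parabolic} if its stabilizer $G_\xi$ is infinite,
$\Lambda G_\xi=\{\xi\}$, and $\Lambda G\setminus\{\xi\}=G_\xi D$ for some compact
set $D$.
\end{definition}

Both properties are $G$-invariant. By (F3), the fixed points of a hyperbolic
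element are conical. Replacing $M$ by $\Lambda G$ does not change the hyperbolic
elements, the conical points or the bounded parabolic points.

\begin{remark}
We use the usual definition of a bounded parabolic point. In \cite{Yan26} it is
written with $M\setminus\{\xi\}$ in place of $\Lambda G\setminus\{\xi\}$, which is
the same for minimal actions. For other actions, Theorems~\ref{thm:escaping}
and~\ref{thm:uncountable} have to be read with the usual definition. For example,
$\mathrm{PSL}_2(\mathbb Z)$ acts on the Riemann sphere with countably many
non-conical limit points, although the stabilizer of $\infty$ is not cocompact on
$\mathbb C$.
\end{remark}

The next lemma restates the definition of a conical point in the form we will use.

\begin{lemma}\label{lem:nonconical}
Let $\{g_n\}$ be a convergence sequence with repelling point $a$ and attracting
point $b$. If $\xi$ is not conical, then $g_n\xi\to b$ and $g_n^{-1}\xi\to a$.
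\end{lemma}

\begin{proof}
By (F1), it is enough to prove that $g_n\xi\to b$. Otherwise $a=\xi$, and after
passing to a subsequence the points $g_n\xi$ avoid an open neighborhood $V$ of
$b$. A convergent subsequence of $\{g_n\xi\}$ would then show that $\xi$ is
conical. This finishes the proof for metrizable $M$.

For non-metrizable $M$, which occurs only in Theorem~\ref{thm:point}, we find the
convergent subsequence as follows. Fix three points of $M$ and a closed
neighborhood $W\subset V$ of $b$. Choose $m(n)$ so large that the elements
$k_n=g_{m(n)}g_n^{-1}$ are distinct and each sends at least two of the three points
into $W$. Pass to a convergence subsequence of $\{k_n\}$, with repelling point $c$.
Its attracting point attracts at least two of the three points, and so lies in
$W$. By (F1), $k_n^{-1}\to c$ uniformly on $M\setminus V$. Hence
$g_n\xi=k_n^{-1}(g_{m(n)}\xi)\to c$ along this subsequence.
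\end{proof}

\section{Reduced Points}\label{sec:reduced}

In this section $d$ is a continuous pseudometric on $M$, and $d_u$ is the
$G$-invariant pseudometric given by \eqref{eq:du}. For
Theorems~\ref{thm:escaping} and~\ref{thm:uncountable}, the case of a compatible
metric is enough. We write $B(x,r)$ for the open $d$-ball.

\subsection{Reduction and finiteness}
Call $\eps>0$ \emph{admissible} if $M$ contains three points at mutual distances
at least $2\eps$. Fix such an $\eps$ and put
\[
E(x)=M\setminus B(x,\eps).
\]
This is a compact set that does not contain $x$. A ball of radius $\eps$ contains
at most one of the three points. Therefore $E(x)$ contains at least two of them,
and \emph{$E(x)$ lies in no ball of radius $\eps$}.

\begin{definition}
A point $x\in M$ is \emph{reduced} if no $g\in G$ satisfies
$gE(x)\subsetneq E(gx)$. The set of reduced points is denoted by $R_\eps$.
\end{definition}

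\begin{lemma}\label{lem:reduce}
Every $x\in M$ satisfies at least one of the following:
\begin{itemize}
\item[(a)] there is $g\in G$ with $gx\in R_\eps$ and $gE(x)\subset E(gx)$;
\item[(b)] $x$ is conical, and $d_u(x,y)\ge\eps$ for all $y\ne x$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that (a) fails, and put $g_0=1$. If $g_nE(x)\subset E(g_nx)$, then $g_nx$
is not reduced, so $hE(g_nx)\subsetneq E(hg_nx)$ for some $h\in G$. Put
$g_{n+1}=hg_n$. By induction we obtain
\[
E(x)\subsetneq g_1^{-1}E(g_1x)\subsetneq g_2^{-1}E(g_2x)\subsetneq\cdots.
\]
In particular the $g_n$ are distinct. Pass to a convergence subsequence, with
repelling point $a$ and attracting point $b$, and pick $z\in E(x)\setminus\{a\}$.
Then $d(g_nx,g_nz)\ge\eps$ and $g_nz\to b$, so $\liminf d(g_nx,b)\ge\eps$. Thus
$x=a$, and $x$ is conical by Lemma~\ref{lem:nonconical}. For every $y\ne x$ we have
$g_ny\to b$, and hence $d_u(x,y)\ge\eps$.
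\end{proof}

\begin{lemma}\label{lem:finite}
The set $R_\eps$ is a finite union of sets of $d_u$-diameter at most $4\eps$.
\end{lemma}

\begin{proof}
We first show that $F=\{g\in G:\diam_d(gR_\eps)>4\eps\}$ is finite. Otherwise $F$
contains a convergence sequence, so there are $g\in F$ and $a,b\in M$ with
\[
g\bigl(M\setminus B(a,\eps/2)\bigr)\subset B(b,\eps).
\]
As $g\in F$, some $x\in R_\eps$ has $d(gx,b)>2\eps$. This forces
$x\in B(a,\eps/2)$, so $E(x)$ is disjoint from $B(a,\eps/2)$. Therefore
\[
gE(x)\subset B(b,\eps)\subset E(gx).
\]
The second inclusion is strict, because $E(gx)$ lies in no ball of radius $\eps$.
This contradicts $x\in R_\eps$.

Since $F$ is finite, $U_x=\bigcap_{g\in F}g^{-1}B(gx,2\eps)$ is an open
neighborhood of $x$ for each $x\in M$. Finitely many $U_x$ cover $M$, and each
$U_x\cap R_\eps$ has $d_u$-diameter at most $4\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:point}}
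Here $M=\Lambda G$. The first two implications are routine.

\medskip
\noindent$(1)\Rightarrow(2)$.
If $\xi$ is conical, there are $g_n\in G$ and points $b\ne c$ such that
$g_n\{\xi,\eta\}\to\{c,b\}$ for all $\eta\ne\xi$. Take for $K$ a compact
neighborhood of $\{c,b\}$. If $\xi$ is bounded parabolic, write
$M\setminus\{\xi\}=G_\xi D$ with $D$ compact, and take
$K=\{\{\xi,\zeta\}:\zeta\in D\}$.

\medskip
\noindent$(2)\Rightarrow(3)$.
Every pair in $\Theta^2(G\xi)$ has a translate that contains $\xi$.

\medskip
\noindent$(3)\Rightarrow(1)$.
Choose $d$ and an admissible $\eps$ such that $d>4\eps$ on $K$. If $M$ is
metrizable, any compatible metric and any small $\eps$ will do. In general,
Urysohn's lemma and compactness give a continuous map
$\varphi\colon M\to\mathbb R^N$ that separates each pair in $K$ and takes at least
three values; use $d(x,y)=|\varphi(x)-\varphi(y)|$.

Suppose that $\xi$ is not conical. By (3), distinct points of $G\xi$ are at
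$d_u$-distance more than $4\eps$. By Lemma~\ref{lem:finite}, $R_\eps\cap G\xi$ is
a finite set $\{f_1\xi,\dots,f_m\xi\}$. Consider the compact set
\[
D=\bigcup_{i=1}^m f_i^{-1}E(f_i\xi)\subset M\setminus\{\xi\}.
\]
Let $\eta\in G\xi\setminus\{\xi\}$. By (3), $h\eta\in E(h\xi)$ for some $h\in G$.
Lemma~\ref{lem:reduce}, applied to the non-conical point $h\xi$, gives $g$ and $i$
with $gh\xi=f_i\xi$ and $gh\eta\in E(f_i\xi)$. The element $f_i^{-1}gh$ fixes $\xi$
and sends $\eta$ into $D$. Thus $G\xi\subset G_\xi D\cup\{\xi\}$.

By Lemma~\ref{lem:nonconical}, every convergence sequence in $G_\xi$ has $\xi$ as
both its repelling and its attracting point. Hence each neighborhood of $\xi$
contains $pD$ for all but finitely many $p\in G_\xi$, and so $G_\xi D\cup\{\xi\}$
is compact. This set contains the dense orbit $G\xi$, whence
$G_\xi D=M\setminus\{\xi\}$. Since $\xi$ is not isolated, $G_\xi$ is infinite, and
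then $\Lambda G_\xi=\{\xi\}$. So $\xi$ is bounded parabolic. \qed

\section{The Orbit Uniform Metric}\label{sec:metric}

For the rest of the paper, $M$ is metrizable and $d$ is a compatible metric. We
replace $M$ by $\Lambda G$, which does not affect Theorems~\ref{thm:escaping}
and~\ref{thm:uncountable}.

A subset of $\Theta^2(M)$ is relatively compact exactly when $d$ has a positive
lower bound on it. As $G$ acts by $d_u$-isometries, Theorem~\ref{thm:point} now
reads as follows; this is \cite[Corollary~1.4]{Yan26}.

\begin{corollary}\label{cor:isolated}
A point $\xi\in M$ is conical or bounded parabolic if and only if it is isolated
in $(M,d_u)$, if and only if it is isolated in $(G\xi,d_u)$.
\end{corollary}

Since $d_u$ is a supremum of continuous functions, we have
\begin{equation}\label{eq:lsc}
d_u(x,y)\le\liminf_{m\to\infty}d_u(x,y_m)\qquad\text{whenever } d(y_m,y)\to0.
\end{equation}
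It follows, as in \cite[Theorem~1.5]{Yan26}, that \emph{$d_u$ is complete}. Indeed,
a $d_u$-Cauchy sequence $\{x_n\}$ has a $d$-limit $x$ because $d\le d_u$, and
$d_u(x_n,x)\le\liminf_m d_u(x_n,x_m)$ tends to $0$ as $n\to\infty$.

The next proposition takes the place of Tukia's theorem.

\begin{proposition}\label{prop:uniform}
If the action is geometrically finite, then $\inf_{x\ne y}d_u(x,y)>0$.
\end{proposition}

\begin{proof}
Suppose that $x_n\ne y_n$ and $d_u(x_n,y_n)\to0$. Fix an admissible $\eps$ and put
$\eps_k=2^{-k}\eps$. For each $k$, Lemma~\ref{lem:reduce} shows that $Gx_n$ meets
$R_{\eps_k}$ as soon as $d_u(x_n,y_n)<\eps_k$. By Lemma~\ref{lem:finite} and the
pigeonhole principle, there are infinite sets of indices
$I_1\supset I_2\supset\cdots$ such that all the orbits $Gx_n$ with $n\in I_k$ meet
one set of $d_u$-diameter at most $4\eps_k$.

Pick $n_1<n_2<\cdots$ with $n_k\in I_k$. Some point of $Gx_{n_k}$ is within
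$d_u$-distance $4\eps_k$ of a point of $Gx_{n_{k+1}}$, and by invariance every
point of $Gx_{n_k}$ is. So we can choose $h_k\in G$ inductively with
\[
d_u(h_kx_{n_k},h_{k+1}x_{n_{k+1}})\le4\eps_k.
\]
By completeness, $h_kx_{n_k}$ has a $d_u$-limit $\xi$, which is also the
$d_u$-limit of $h_ky_{n_k}$. For each $k$, at least one of these two points differs
from $\xi$. Hence $\xi$ is not isolated in $(M,d_u)$, and the action is
geometrically infinite by Corollary~\ref{cor:isolated}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uncountable}]
Suppose that the action is geometrically finite. By
Proposition~\ref{prop:uniform} and Lemma~\ref{lem:finite}, $R_\eps$ is finite for
small $\eps$. By Lemma~\ref{lem:reduce}, the countable set $GR_\eps$ contains every
non-conical point.

Suppose that the action is geometrically infinite. The set $X$ of non-isolated
points of $(M,d_u)$ is $d_u$-closed and $G$-invariant. By
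Corollary~\ref{cor:isolated}, $X$ is non-empty, it contains no conical point, and
no $\xi\in X$ is $d_u$-isolated in $G\xi\subset X$. So $(X,d_u)$ is a non-empty
complete metric space without isolated points. By Baire's theorem it is
uncountable.
\end{proof}

\section{Escaping Hyperbolic Elements}\label{sec:escaping}

It remains to construct an escaping sequence. We will find hyperbolic elements
that move a given point very little in the metric $d_u$, and then apply the
following lemma.

\begin{lemma}\label{lem:orbit}
Let $f_n\in G$ be hyperbolic, and let $x_n\in M$ satisfy
$\delta_n:=d_u(x_n,f_nx_n)\to0$. Then the $d_u$-diameter of the orbit
$\langle f_n\rangle x_n$ tends to $0$.
\end{lemma}

\begin{proof}
Suppose not. Pass to a subsequence and replace $(f_n,x_n)$ by
$(h_nf_nh_n^{-1},h_nx_n)$ for suitable $h_n\in G$; this does not change $\delta_n$.
We may then assume that $\langle f_n\rangle x_n$ contains points $p_n,q_n$ with
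$d(p_n,q_n)>2r$, where $r>0$ is fixed. Consecutive points of this orbit are at
$d$-distance at most $\delta_n$, so the orbit also contains a point $w_n$ with
$|d(p_n,w_n)-r|\le\delta_n$. After passing to a further subsequence,
$(p_n,q_n,w_n)$ converges to a triple $(p,q,w)$ of distinct points, and
$f_n(p_n,q_n,w_n)$ converges to the same triple.

If $\{f_n\}$ had a convergence subsequence, two of $p,q,w$ would differ from its
repelling point, and both would equal its attracting point. So $\{f_n\}$ takes only
finitely many values. A value taken infinitely often fixes $p$, $q$ and $w$, which
is impossible for a hyperbolic element.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:escaping}]
By Proposition~\ref{prop:uniform}, a geometrically finite action has no escaping
sequence.

Conversely, let $\xi$ be neither conical nor bounded parabolic. By
Corollary~\ref{cor:isolated}, there are $g_n\in G$ with
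\[
0<d_u(g_n\xi,\xi)=d_u(\xi,g_n^{-1}\xi)\to0.
\]
We may assume that $\{g_n\}$ is a convergence sequence. By
Lemma~\ref{lem:nonconical}, its repelling and attracting points both equal $\xi$.
For fixed $n$, the sequence $\{g_ng_m\}_m$ therefore has repelling point $\xi$ and
attracting point $g_n\xi\ne\xi$. By (F4), $f_n=g_ng_{m(n)}$ is hyperbolic for some
$m(n)\ge n$. Moreover,
\[
d_u(f_n\xi,\xi)\le d_u(g_{m(n)}\xi,\xi)+d_u(g_n\xi,\xi)\to0.
\]
Since $\xi$ is not conical, it differs from $f_n^+$ and $f_n^-$, and so
$f_n^k\xi\to f_n^\pm$ as $k\to\pm\infty$. Now \eqref{eq:lsc} and
Lemma~\ref{lem:orbit} give
\begin{equation}\label{eq:close}
d_u(\xi,f_n^\pm)\le\diam_{d_u}\bigl(\langle f_n\rangle\xi\bigr)\to0.
\end{equation}
Hence $d_u(f_n^+,f_n^-)\to0$, and $\{f_n\}$ is escaping.
\end{proof}

\begin{remark}
Two further known results have been reproved along the way. By \eqref{eq:close},
the conical and bounded parabolic points are $d_u$-dense in $\Lambda G$, which is
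\cite[Theorem~1.6]{Yan26}. Also, $G$ is cocompact on $\Theta^2(\Lambda G)$ exactly
when $\inf_{x\ne y}d_u(x,y)>0$ on $\Lambda G$. By Corollary~\ref{cor:isolated} and
Proposition~\ref{prop:uniform}, this is equivalent to geometric finiteness, which
is the metrizable case of the theorem of Tukia \cite{Tuk98} and Gerasimov
\cite{Ger09}.
\end{remark}

\end{document}
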